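\documentclass[a4paper,11pt]{article}
\usepackage[width=15cm]{geometry}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathscr C}
\newcommand{\CF}{\mathscr F}
\newcommand{\CQ}{\mathscr Q}
\newcommand{\CN}{\mathscr N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\llbracket #1\rrbracket}

\title{Regularisation of ODEs by fractional noise,\\ one frequency at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Catellier and Gubinelli on the equation $\mathrm dx_t=b(t,x_t)\dd t+\mathrm dw_t$: if $b$ has Besov--H\"older regularity $\alpha>1-1/(2H)$, possibly negative, then the equation is uniquely solvable for almost every path $w$ of the fractional Brownian motion of Hurst index $H\in(0,1)$. The same argument gives one exceptional set for all initial conditions and a locally Lipschitz flow. We average the $n$-th Littlewood--Paley block of $b$ along solutions of the smooth equation whose drift is cut off at that very block. Gronwall's lemma and the Azuma--Hoeffding inequality suffice for this, and a deterministic induction on $n$ does the rest. Neither the Girsanov transform nor stochastic sewing is used, and all values of $H$ and $\alpha$ are treated together.
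\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Davie~\cite{Davie} asserts that, for a bounded measurable vector field $b$, almost every Brownian path $w$ makes the equation
\begin{equation}\label{eq:ode}
x_t=x_0+\int_0^t b(s,x_s)\dd s+w_t,\qquad t\in[0,1],
\end{equation}
uniquely solvable in $C([0,1];\RR^d)$. The path is fixed before the equation is solved, so competing solutions need not be adapted, and one speaks of \emph{path-by-path} uniqueness. Catellier and Gubinelli~\cite{CG} found the counterpart of this result for the fractional Brownian motion (fBm) of Hurst index $H\in(0,1)$. There the drift may be any element of $\CC^\alpha=B^\alpha_{\infty,\infty}$ with $\alpha>1-1/(2H)$. Hess-Childs and Rowan~\cite{HR} have recently shown that this threshold is essentially sharp for time-dependent drifts.

We know of two routes to the theorem. The original one, revisited in~\cite{GGu}, proves averaging estimates along the fBm by chaining and develops a theory of non-linear Young equations. It then carries the estimates over to solutions by the fractional Girsanov transform of~\cite{NO}, whose hypotheses are checked separately for $H<1/2$ and $H>1/2$. The second route rests on L\^e's stochastic sewing lemma~\cite{Le}; see~\cite{Ger}, the lectures~\cite{But}, and~\cite{BLM} for recent developments. Along it, Galeati and Gerencs\'er~\cite{GGe} prove a priori estimates for solutions, two variants of the sewing lemma, exponential moment bounds and a stability estimate. From these they construct a flow, and path-by-path uniqueness follows in the manner of Shaposhnikov~\cite{Sha}. Both routes need probabilistic estimates along solutions which are uniform as the regularisation of the drift is removed. The purpose of this paper is to show that no such estimate is necessary.

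Since $b$ may be a distribution, we first recall from~\cite{CG} what a solution is.

\begin{definition}\label{def:sol}
For $\beta\in(0,1)$ let $\CQ^w_\beta$ be the set of paths $x$ such that $x-w$ is $\beta$-H\"older continuous on $[0,1]$. Take $\varphi\in\mathcal S(\RR^d)$ of unit integral and put $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$. A path $x\in\CQ^w_\beta$ is a solution if~\eqref{eq:ode} holds with
\begin{equation}\label{eq:moll}
\int_0^t b(s,x_s)\dd s:=\lim_{\delta\to0}\int_0^t(\varphi_\delta*b)(s,x_s)\dd s .
\end{equation}
\end{definition}

\begin{theorem}\label{th:main}
Let $H\in(0,1)$, $\alpha>1-1/(2H)$, and let $b$ be a measurable vector field with $\sup_t\|b(t,\cdot)\|_{\CC^\alpha}<\infty$. There are $\gamma>1/2$ and a Borel set $\CN_b\subset C([0,1];\RR^d)$, negligible for the law of the fBm of index $H$, such that for every $w\notin\CN_b$:
\begin{enumerate}[i.]
\item for every $x\in\CQ^w_{1/2}$ the limit~\eqref{eq:moll} exists uniformly in $t$ and does not depend on $\varphi$;
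\item for every $x_0\in\RR^d$ equation~\eqref{eq:ode} has exactly one solution in $\CQ^w_{1/2}$, and this solution lies in $\CQ^w_\gamma$;
\item the map $x_0\mapsto x_t$ is locally Lipschitz, uniformly in $t\in[0,1]$.
\end{enumerate}
\end{theorem}

If $b$ is bounded and continuous in space, as it is when $\alpha>0$, then~\eqref{eq:moll} is the Lebesgue integral and $x-w$ is Lipschitz for any continuous solution $x$. In that case uniqueness holds among all continuous paths.

Theorem~\ref{th:main} contains the main result of~\cite{CG}, namely Theorems~1.9 and~1.13 there, in which the exceptional set depends on $x_0$ and uniqueness is in the smaller class $\CQ^w_\gamma$. It also gives the Lipschitz flow, which in~\cite{CG} requires at least $\alpha>3/2-1/(2H)$. (We understand the Lipschitz property locally in $x_0$, as in the estimates of that paper.) Existence of the flow in the whole range is already known from~\cite{GGe}, so our contribution is the proof. We do not revisit the separate results of~\cite{CG} on Fourier--Lebesgue drifts.

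The argument runs as follows. The block $f_n=\Delta_nb$ oscillates on the scale $2^{-n}$, which the noise crosses in a time $h\approx2^{-n/H}$. Time integrals of $\nabla f_n$ along a noisy path should therefore be of order $2^{n(1-\alpha)}h^{1/2}$, which is summable precisely when $\alpha>1-1/(2H)$. We prove this bound along solutions $x^n$ of the equation with the \emph{truncated} drift $b_n=\sum_{j\le n}f_j$. That is easy, because the Lipschitz constant of $b_n$ is much smaller than $1/h$, so the ordinary Gronwall lemma controls $x^n$ over the only time scale that matters. The rest is deterministic. Adding one more block moves $x^n$ by less than the wavelength $2^{-n}$, and so small a displacement preserves the bounds on all earlier blocks. These bounds in turn control the effect of the next block.

Several ingredients are borrowed. The averaged fields, their use in comparing two solutions through Young's estimate~\cite{Young}, and the application of Hoeffding's inequality to the fBm come from~\cite{CG}. Approximating a solution by means of the conditional mean of the noise, and conditioning one step further into the past, are devices of~\cite{Ger}. Union bounds over grids go back, in this subject, to~\cite{Davie,Sha}. The induction is in the spirit of Nash--Moser schemes, and a related effective regularity has been obtained by Colombo, Hess-Childs and Rowan~\cite{CHR} for ODEs whose randomness lies in the vector field. What we believe to be new is the pairing of each block with its own truncated equation, which removes the need for both the change of measure and stochastic sewing.

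Section~\ref{sec:young} is deterministic and proves the conclusions of Theorem~\ref{th:main} for a class of \emph{good} paths $w$. Section~\ref{sec:fbm} shows that almost every fBm path is good.

\subsection{Notations}

Functions of space may also depend measurably on time. We omit the time variable, writing $g(x_r)$ for $g(r,x_r)$, and all norms include a supremum over time. A \emph{smooth field} is a bounded function whose space derivatives of all orders are bounded.

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks, so that $\|f\|_{\CC^\alpha}=\sup_j2^{j\alpha}\|\Delta_jf\|_\infty$ and, for $j\ge0$, the spectrum of $\Delta_jf$ lies in $2^j\mathcal A$ with $\mathcal A=\{3/4\le|\xi|\le8/3\}$. Let $P_\tau$ denote convolution with the centred Gaussian density of covariance $\tau\,\mathrm{Id}$. If $g$ is bounded and has spectrum in $2^n\mathcal A$, then \cite[Lemmas~2.1 and~2.4]{BCD}
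\begin{equation}\label{eq:bern}
\|\nabla g\|_\infty\lesssim2^n\|g\|_\infty,\qquad \|P_\tau g\|_\infty\lesssim e^{-c4^n\tau}\|g\|_\infty .
\end{equation}
For each $\beta\in\RR$, the continuous embedding $\CC^\beta\subset\mathcal S'$ and translation invariance give a continuous seminorm $p_\beta$ on $\mathcal S$ with
\begin{equation}\label{eq:conv}
\|\phi*f\|_\infty\le p_\beta(\phi)\|f\|_{\CC^\beta}.
\end{equation}

As the spaces $\CC^\alpha$ decrease, we may assume $\alpha<1$. We fix once and for all
\[
\kappa=1-\alpha\in\Big(0,\frac1{2H}\Big),\qquad \gamma\in\Big(\frac12,1-\kappa H\Big),\qquad\text{an integer }\ell\ge2\text{ with }\ell(1-\gamma)>\kappa .
\]
Constants $c$, $C$ and those implicit in $\lesssim$ depend only on these parameters and on $d$, $H$, $\|b\|_{\CC^\alpha}$. We put $f_n=\Delta_nb$ and $b_n=\sum_{j\le n}f_j$. Then $b_n\to b$ in $\CC^\beta$ for $\beta<\alpha$, and
\begin{equation}\label{eq:size}
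\|\nabla^kf_n\|_\infty\lesssim2^{n(k-1+\kappa)}\quad(k=0,1,2),\qquad\|b_n\|_\infty+\|\nabla b_n\|_\infty\lesssim2^{n\kappa}.
\end{equation}

\section{The Young estimate and the equation along a good path}\label{sec:young}

In this section $w$ is a fixed continuous path and the unknown is $\theta=x-w$. For paths $z,\theta$ on an interval $I=[a,a']\subset[0,1]$, a smooth field $g$ and $R>0$, set
\[
\|z\|=|z_a|+\sup_{s<t}\frac{|z_t-z_s|}{|t-s|^{1/2}},\qquad
\av{g}_{\theta,R}=\sup_{|y|\le R}\ \sup_{s<t}\ \frac1{|t-s|^{\gamma}}\Big|\int_s^tg(w_r+\theta_r+y)\dd r\Big| ,
\]
with $s,t\in I$. We write $C^{1/2}(I)$ for the Banach space where $\|z\|<\infty$. Note that $\sup_I|z|\le\|z\|$.

\subsection{Comparison principle}

Let $K=\sum_{k\ge0}2^{-k(\gamma-1/2)}$. The first lemma is Young's classical estimate.

\begin{lemma}\label{lem:young}
Let $\theta$ be continuous and let $z\in C^{1/2}(I)$ with $\sup_I|z|\le R$. For $s<t$ in $I$,
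\begin{equation}\label{eq:young}
\Big|\int_s^t\big[g(w_r+\theta_r+z_r)-g(w_r+\theta_r)\big]\dd r\Big|\le K\av{\nabla g}_{\theta,R}\,\|z\|\,|t-s|^\gamma .
\end{equation}
Consequently
\begin{equation}\label{eq:shift}
\av{g}_{\theta+z,1}\le\av{g}_{\theta,1}+K\av{\nabla g}_{\theta,R+1}\,\|z\| .
\end{equation}
\end{lemma}

\begin{proof}
Cut $[s,t]$ into $2^k$ equal pieces, and let $z^k$ be the step function equal on each piece to the value of $z$ at its left end. Put $z^{-1}=0$. On each piece, $z^k$ and $z^{k-1}$ are constants in the ball of radius $R$, at distance at most $2^{-k/2}\|z\|$. By the mean value theorem in the variable $y$, applied on each piece,
\[
\Big|\int_s^t\big[g(w_r+\theta_r+z^k_r)-g(w_r+\theta_r+z^{k-1}_r)\big]\dd r\Big|\le2^k\,\av{\nabla g}_{\theta,R}\,(2^{-k}|t-s|)^\gamma\,2^{-k/2}\|z\| .
\]
Since $z^k\to z$ uniformly, summing over $k\ge0$ gives~\eqref{eq:young}. For~\eqref{eq:shift}, replace $\theta$ by $\theta+y$ with $|y|\le1$.
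\end{proof}

\begin{lemma}\label{lem:comp}
Let $(g_n)$ be smooth vector fields with $\av{\nabla g_n}_{\theta,1}\le1/(2K)$, and let $z,e\in C^{1/2}(I)$ satisfy
\[
z_t=e_t+\lim_{n\to\infty}\int_a^t\big[g_n(w_r+\theta_r+z_r)-g_n(w_r+\theta_r)\big]\dd r,\qquad t\in I.
\]
If $\|e\|<1/2$, then $\|z\|\le2\|e\|$.
\end{lemma}

\begin{proof}
Suppose that $|z|\le1$ on an initial segment $[a,\tau]$ of $I$. With norms taken on that segment, \eqref{eq:young} gives $\|z\|\le\|e\|+\frac12\|z\|$, whence $\|z\|\le2\|e\|<1$. As $z$ is continuous and $|z_a|=|e_a|<1/2$, it follows that $|z|$ never reaches $1$. So we may take $[a,\tau]=I$.
\end{proof}

\subsection{Existence and uniqueness of solutions}

For $n\ge2$, let $\Theta_n$ be the finite family consisting of the zero path on $[0,1]$ and of the solutions on $[a,1]$ of the smooth equations
\begin{equation}\label{eq:trunc}
\theta_t=\xi+\int_a^tb_n(w_r+\theta_r)\dd r,\qquad a\in2^{-\ell n}\ZZ\cap[0,1),\quad\xi\in2^{-\ell n}\ZZ^d,\quad|\xi|\le2^{\ell n+1}.
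\end{equation}

\begin{definition}\label{def:good}
The path $w$ is \emph{good} if there are $\eps>0$ and $n_0\ge2$ such that for all $n\ge n_0$
\begin{equation}\label{eq:good}
\av{\nabla^kf_n}_{\theta,n}\le2^{n(k-1-\eps)},\qquad k=0,1,2,\quad\theta\in\Theta_n .
\end{equation}
\end{definition}

\begin{theorem}\label{th:det}
Assertions i.--iii.\ of Theorem~\ref{th:main} hold for every good path $w$.
\end{theorem}

\begin{proof}
\emph{Step 1: meaning of the equation.} Let $x=w+\theta$ with $\theta\in C^{1/2}([0,1])$. Applying~\eqref{eq:shift} around the zero path and using~\eqref{eq:good}, we get $\av{f_n}_{\theta,1}\le(1+K\|\theta\|)2^{-n\eps}$ for all large $n$. Hence
\[
F_t(y)=\lim_{n\to\infty}\int_0^tb_n(x_r+y)\dd r
\]
exists uniformly in $t\in[0,1]$ and $|y|\le1$, and is continuous. Let $\chi$ be smooth, supported in the unit ball and equal to $1$ near the origin. By~\eqref{eq:conv}, $(\chi\varphi_\delta)*b_n\to(\chi\varphi_\delta)*b$ uniformly as $n\to\infty$. Therefore, uniformly in $t$,
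\[
\int_0^t\big((\chi\varphi_\delta)*b\big)(x_r)\dd r=\int_{\RR^d}(\chi\varphi_\delta)(y)F_t(-y)\dd y\xrightarrow[\delta\to0]{}F_t(0).
\]
The remainder $(1-\chi)\varphi_\delta$ tends to zero in $\mathcal S$, so by~\eqref{eq:conv} it does not contribute. This proves~i. It also shows that, for $x\in\CQ^w_{1/2}$, equation~\eqref{eq:ode} is the case $a=0$, $\xi=x_0$ of
\begin{equation}\label{eq:limit}
\theta_t=\xi+\lim_{n\to\infty}\int_a^tb_n(w_r+\theta_r)\dd r .
\end{equation}

We first solve~\eqref{eq:limit} on short intervals. Let $m\ge n_0$ be large, put $M=2^{\ell m}$, and fix
\[
a\in M^{-1}\ZZ\cap[0,1),\qquad I=[a,a+1/M],\qquad|\xi|\le2M .
\]
How large $m$ must be will not depend on $a$ or $\xi$. For $n\ge m$, round the coordinates of $\xi$ towards zero to obtain $\xi_n\in2^{-\ell n}\ZZ^d$. Let $\theta^n\in\Theta_n$ be the solution of~\eqref{eq:trunc} started from $\xi_n$ at time $a$. In Steps 2--4 all norms are taken on $I$.

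\medskip
\emph{Step 2: nearby paths inherit the averaging bounds.} We claim that for $n\ge m$ and $\theta\in C^{1/2}(I)$,
\begin{equation}\label{eq:inherit}
\|\theta-\theta^j\|\le2^{-j}\ \text{ for all }m<j\le n\qquad\Longrightarrow\qquad\av{b_n}_{\theta,1}+\av{\nabla b_n}_{\theta,1}\le\frac1{2K}.
\end{equation}
Write $b_n=b_m+\sum_{m<j\le n}f_j$ and let $k\in\{0,1\}$. For the low frequencies we use~\eqref{eq:size} and the shortness of $I$:
\[
\av{\nabla^kb_m}_{\theta,1}\le\|\nabla^kb_m\|_\infty M^{\gamma-1}\lesssim2^{-m(\ell(1-\gamma)-\kappa)} .
\]
For $m<j\le n$ we use~\eqref{eq:shift} around $\theta^j$, and then~\eqref{eq:good}:
\[
\av{\nabla^kf_j}_{\theta,1}\le2^{j(k-1-\eps)}+K2^{j(k-\eps)}2^{-j}\le(1+K)2^{-j\eps}.
\]
The sum of all these bounds is at most $1/(2K)$ if $m$ is large.

\medskip
\emph{Step 3: induction on the frequency.} We show that $\|\theta^{n+1}-\theta^n\|\le2^{-n-1}$ for all $n\ge m$. Assume this for the indices in $[m,n)$. Then $\|\theta^n-\theta^j\|\le2^{-j}$ for $m<j\le n$, so~\eqref{eq:inherit} gives $\av{\nabla b_n}_{\theta^n,1}\le1/(2K)$. The difference $z=\theta^{n+1}-\theta^n$ satisfies
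\begin{gather*}
z_t=e_t+\int_a^t\big[b_n(w_r+\theta^n_r+z_r)-b_n(w_r+\theta^n_r)\big]\dd r,\\
e_t=\xi_{n+1}-\xi_n+\int_a^tf_{n+1}(w_r+\theta^{n+1}_r)\dd r .
\end{gather*}
By $\ell\ge2$ and~\eqref{eq:good}, if $m$ is large,
\[
\|e\|\le2\sqrt d\,4^{-n}+2^{-(n+1)(1+\eps)}\le2^{-n-2}.
\]
Lemma~\ref{lem:comp}, with the constant sequence $b_n$, gives $\|z\|\le2^{-n-1}$.

\medskip
\emph{Step 4: the limit.} Thus $\theta^n$ converges in $C^{1/2}(I)$ to a path $\theta$ with $\|\theta-\theta^j\|\le2^{-j}$ for all $j\ge m$. The bound in~\eqref{eq:inherit} then holds for this $\theta$ and every $n\ge m$. By~\eqref{eq:young},
\[
\Big|\int_a^t\big[b_n(w_r+\theta^n_r)-b_n(w_r+\theta_r)\big]\dd r\Big|\le\tfrac12\|\theta^n-\theta\|\to0,
\]
so $\theta$ solves~\eqref{eq:limit} on $I$. Since $\av{b_n}_{\theta,1}\le1$, we also have $|\theta_t-\theta_s|\le|t-s|^\gamma$.

Now let $\psi\in C^{1/2}(I)$ be any solution of~\eqref{eq:limit}, with an initial value $\psi_a$ such that $|\psi_a-\xi|<1/2$. Lemma~\ref{lem:comp}, with $g_n=b_n$, $z=\psi-\theta$ and the constant path $e=\psi_a-\xi$, yields
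\begin{equation}\label{eq:stab}
\|\psi-\theta\|\le2|\psi_a-\xi| .
\end{equation}

\emph{Step 5: gluing.} Let $|x_0|\le M$, and apply the construction successively on the $M$ intervals of length $1/M$. Each moves $\theta$ by at most $1$, so every starting point satisfies $|\xi|\le2M$. We obtain a $\gamma$-H\"older solution $\theta$ on $[0,1]$ with $\theta_0=x_0$. If $\psi\in C^{1/2}([0,1])$ is any solution with $|\psi_0-x_0|<2^{-M}$, then $M$ applications of~\eqref{eq:stab} give
\[
\sup_{[0,1]}|\psi-\theta|\le2^M|\psi_0-x_0| .
\]
Hence the solution is unique, and the flow is $2^M$-Lipschitz on the ball of radius $M$. As $m$ can be taken arbitrarily large, ii.\ and iii.\ follow.
\end{proof}

\section{Averages along fractional Brownian paths}\label{sec:fbm}

From now on $w=B$ is the fBm. We use its representation~\cite{MVN}
\[
B_t=\mathrm{const}\cdot\int_{-\infty}^t\big[(t-r)^{H-1/2}-(-r)_+^{H-1/2}\big]\dd W_r
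\]
by a two-sided Brownian motion $W$ with completed filtration $(\CF_t)$. Cutting the integral at a time $s\ge0$ gives a decomposition into continuous processes
\begin{equation}\label{eq:lnd}
B_t=\bar B_t+\tilde B_t,\qquad t\ge s .
\end{equation}
Here $\bar B$ is $\CF_s$-measurable, $\tilde B$ is independent of $\CF_s$, and $\tilde B_t$ is a centred Gaussian vector with covariance $c_H(t-s)^{2H}\mathrm{Id}$, where $c_H>0$.

The only other probabilistic tool is the Azuma--Hoeffding inequality~\cite{Azuma}: a sum $S$ of at most $N$ real martingale differences, each bounded by $\lambda$, satisfies $\PP(|S|>u\lambda\sqrt N)\le2e^{-u^2/2}$ for $u>0$.

\subsection{Averaging of one block along a smooth equation}

\begin{lemma}\label{lem:block}
Let $n\ge0$ and let $g$ be a deterministic real smooth field with $\|g\|_\infty\le1$ and spectrum in $2^n\mathcal A$. Let $v$ be a deterministic smooth vector field with $\|\nabla v\|_\infty\le L$. For fixed $a\in[0,1)$ and $\xi\in\RR^d$, let $\theta$ solve
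\[
\theta_t=\xi+\int_a^tv(B_r+\theta_r)\dd r,\qquad t\in[a,1].
\]
Take $h\in(0,1]$ with $Lh\le1$ and put $\eta=e^{-c4^nh^{2H}}+2^nLh^{1+H}$, with $c>0$ a small constant. Then for all $u,R\ge1$,
\[
\PP\Big(\av{g}_{\theta,R}>C(uh^{1-\gamma}+\eta)\Big)\le4h^{-2}(3R2^n/h)^d\,e^{-u^2/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: conditional means.} Fix $y\in\RR^d$. We claim that
\begin{equation}\label{eq:cond}
\big|\EE[g(B_r+\theta_r+y)\mid\CF_s]\big|\lesssim\eta\qquad\text{if }a\le s<r\le1\text{ and }h\le r-s\le2h .
\end{equation}
With the decomposition~\eqref{eq:lnd} at time $s$, let $\bar\theta$ solve
\[
\bar\theta_t=\theta_s+\int_s^tv(\bar B_\tau+\bar\theta_\tau)\dd\tau .
\]
Since $\theta$ is adapted, the whole path $\bar\theta$ is $\CF_s$-measurable. Gronwall's lemma gives
\[
|\theta_r-\bar\theta_r|\le e^{2Lh}L\int_s^r|\tilde B_\tau|\dd\tau,\qquad\text{so that}\qquad\EE\big[|\theta_r-\bar\theta_r|\,\big|\,\CF_s\big]\lesssim Lh^{1+H}.
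\]
By the first bound in~\eqref{eq:bern}, replacing $\theta_r$ by $\bar\theta_r$ in~\eqref{eq:cond} costs $O(2^nLh^{1+H})$. After the replacement, the conditional expectation equals
\[
\big(P_{c_H(r-s)^{2H}}\,g\big)(\bar B_r+\bar\theta_r+y),
\]
which is $O(e^{-c4^nh^{2H}})$ by the second bound in~\eqref{eq:bern}. This proves the claim.

\medskip
\emph{Step 2: concentration.} Let $t_i=a+ih$. For $i\ge1$ with $t_{i+1}\le1$, put
\[
D_i=\int_{t_i}^{t_{i+1}}g(B_r+\theta_r+y)\dd r .
\]
The variables $D_i-\EE[D_i\mid\CF_{t_{i-1}}]$ are $\CF_{t_{i+1}}$-measurable and bounded by $2h$. Those of even index form a sequence of martingale differences, and so do those of odd index. Moreover $|\EE[D_i\mid\CF_{t_{i-1}}]|\lesssim h\eta$ by~\eqref{eq:cond}. So for $1\le p<q$ with $t_q\le1$, outside an event of probability at most $4e^{-u^2/2}$,
\begin{equation}\label{eq:grid}
\Big|\int_{t_p}^{t_q}g(B_r+\theta_r+y)\dd r\Big|\lesssim uh\sqrt{q-p}+\eta\,|t_q-t_p|\le(uh^{1-\gamma}+\eta)\,|t_q-t_p|^\gamma .
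\end{equation}

\emph{Step 3: union bound.} There are at most $h^{-2}$ pairs $(p,q)$, and at most $(3R2^n/h)^d$ points $y\in2^{-n}h\ZZ^d$ with $|y|\le R$. Suppose that~\eqref{eq:grid} holds for all of them, and consider any $[s,t]\subset[a,1]$ and $|y|\le R$. Rounding $y$ towards zero to the grid changes the integral over $[s,t]$ by $O(h|t-s|)$, by~\eqref{eq:bern}. Shrinking $[s,t]$ to the largest interval $[t_p,t_q]$ with $p\ge1$ that it contains, possibly empty, changes the integral by at most $\min(2h,|t-s|)$. Both errors are $O(h^{1-\gamma}|t-s|^\gamma)$, and the lemma follows.
\end{proof}

\subsection{Fractional Brownian paths are good}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:det} it suffices to show that $B$ is almost surely good. Choose $\sigma<1/H$ and $\eps>0$ such that
\begin{equation}\label{eq:param}
\sigma(1-\gamma)>\kappa+\eps,\qquad\sigma(1+H)>1+2\kappa+\eps .
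\end{equation}
This is possible because for $\sigma=1/H$ and $\eps=0$ these inequalities read $\gamma<1-\kappa H$ and $\kappa<1/(2H)$.

Every $\theta\in\Theta_n$ is of the type considered in Lemma~\ref{lem:block}, with $v=b_n$ or $v=0$, and we may take $L=C2^{n\kappa}$ by~\eqref{eq:size}. Let $h=2^{-\sigma n}$ and $u=R=n$. Since $\sigma>\kappa$, we have $Lh\le1$ for large $n$. By~\eqref{eq:param} and $\sigma H<1$,
\[
uh^{1-\gamma}+\eta\lesssim n2^{-n\sigma(1-\gamma)}+e^{-c4^{n(1-\sigma H)}}+2^{n(1+\kappa-\sigma(1+H))}=o\big(2^{-n(\kappa+\eps)}\big).
\]
Apply the lemma to each component of $\nabla^kf_n$, $k=0,1,2$, divided by its bound $C2^{n(k-1+\kappa)}$ from~\eqref{eq:size}. The family $\Theta_n$ has at most $2^{Cn}$ members. Hence for large $n$ the probability that~\eqref{eq:good} fails is at most $2^{C'n}e^{-n^2/2}$, for some constant $C'$, and this is summable.

Let $\CN_b$ be the set of $w$ for which~\eqref{eq:good} fails for infinitely many $n$. The members of $\Theta_n$ depend continuously on $w$, so~\eqref{eq:good} is a closed condition and $\CN_b$ is Borel. It is negligible by the Borel--Cantelli lemma, and every $w\notin\CN_b$ is good.
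\end{proof}

\begin{remark}
The noise entered only through~\eqref{eq:lnd}, and the restriction $H<1$ played no role. The proof therefore applies unchanged to the process $\int_0^t(t-r)^{H-1/2}\dd W_r$ for any $H>0$, which is the type of noise studied in~\cite{Ger}.
\end{remark}

\begin{remark}
The averaging estimates of~\cite{CG} for the fBm itself were not needed, but they follow from the case $v=0$, $\theta=0$ of Lemma~\ref{lem:block}, whose proof works for any $\gamma\in(1/2,1)$. Given $0<\rho<1/(2H)$, choose $\gamma>1/2$ and $\sigma<1/H$ with $\sigma(1-\gamma)>\rho$, and let $h=2^{-\sigma n}$.

For a fixed $f\in\CC^\beta$, take $R=2^k$ and $u^2=C(1+n+k)$ with $C$ large. The Borel--Cantelli lemma, with the trivial bound for $n=-1$ and for the finitely many exceptional pairs $(n,k)$, gives almost surely
\[
\av{\Delta_nf}_{0,2^k}\lesssim_w\sqrt{1+k}\;2^{-n\rho}\,\|\Delta_nf\|_\infty,\qquad n\ge-1,\ k\ge0 .
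\]
This is the gain of $\rho$ derivatives, with a logarithmic weight, of \cite[Theorem~1.1]{CG}, stated block by block.

Taking instead $g=\cos\langle\zeta,\cdot\rangle$ and $g=\sin\langle\zeta,\cdot\rangle$ for $\zeta\in h\ZZ^d\cap2^n\mathcal A$, with $u=n$ and $R=1$, we get almost surely
\[
\Big|\int_s^te^{i\langle\zeta,w_r\rangle}\dd r\Big|\lesssim_w(1+|\zeta|)^{-\rho}\,|t-s|^\gamma .
\]
The bound extends to all $\zeta\in\RR^d$, because moving $\zeta$ by $O(h)$ changes the integral by $O(h\|w\|_\infty|t-s|)$. This is the $\rho$-irregularity of \cite[Theorem~1.4]{CG}.
\end{remark}

\end{document}
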